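\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{label=\textit{(\roman*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\XL}{X_{\mathrm{Lip}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ind}{Ind}

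\title{Rate of convergence of the Bourgain-Brezis-Mironescu formula\\ for every exponent $p\ge 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\Gamma$-limit of the functionals that measure the rate of convergence in the Bourgain-Brezis-Mironescu formula. A.~Chambolle, M.~Novaga, and V.~Pagliari treated strongly convex integrands and kernels that are bounded below on a large annulus. We establish compactness and $\Gamma$-convergence for every nonzero integrable kernel with finite second moment, and for a class of integrands that includes all the powers $|t|^p$ with $p>1$.

Next, we turn to $p=1$, where the functionals compare the total variation with its nonlocal approximation. In every dimension, we show that the $\Gamma$-limit at a Lipschitz set, or at a function with Lipschitz level sets, is a Willmore-type energy. For radial kernels it is a multiple of $\int (H^2+2|\II|^2)$. In the plane we identify the $\Gamma$-limit at every function of bounded variation.
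\end{abstract}

\section*{Introduction}

Let $G\ge0$ be an integrable kernel on $\Rd$ and let $f$ be an even convex function. After the works of J.~Bourgain, H.~Brezis, and P.~Mironescu \cite{BBM} and of A.~Ponce \cite{Po}, it is known that the energies
\[
\F_\eps(u):=\int_{\Rd}\int_{\Rd}G(z)f\Big(\frac{u(x+\eps z)-u(x)}{\eps|z|}\Big)\de z\de x
\]
approximate, as $\eps\to0^+$, the local energy $\F_0(u):=\iint G(z)f(\nabla u(x)\cdot\hat z)\de z\de x$. We are concerned with the \emph{rate functionals}
\[
\E_\eps(u):=\frac{\F_0(u)-\F_\eps(u)}{\eps^2}.
\]

A.~Chambolle, M.~Novaga, and V.~Pagliari found a second order limit for this family, see \cite{CNP} and \cite[Theorem 2.1]{Pa}. They assume that $f$ is strongly convex and of class $C^2$, and that $G$ is bounded below on a large annulus. For the upper limit inequality, they also need either $f''$ or $\nabla u$ to be bounded. The powers $|t|^p$ with $p\ge1$, $p\neq2$, are left open in both references. The case $p=1$ contains another question of \cite{Pa}: does the rate of convergence of nonlocal perimeters have a geometric $\Gamma$-limit of second order?

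The closest result on the last question is due to C.~Muratov, M.~Novaga, and T.~Simon \cite{MNS}. For planar sets of given area, the Yukawa kernel, and an additional perimeter term, they obtain the relaxed elastica functional. They regard the three-dimensional problem as currently out of reach, since the relaxation of the Willmore energy is not known. For families of kernels with a critical singularity, the expansion of the perimeter has a nonlocal limit instead, see \cite{MS,CN,KS}. We also mention the work of M.~Peletier, R.~Planqu\'e, and M.~R\"oger \cite{PPR}, which links $H^1$ regularity to the rate in Jensen's inequality for convolutions.

Our first result, Theorem \ref{thm:p}, settles the whole range $p>1$. It also removes the positivity assumption on $G$, and it allows $f''$ and $\nabla u$ to be both unbounded. The second one, Theorem \ref{thm:1}, deals with $p=1$ for measurable, possibly anisotropic kernels. It gives the $\Gamma$-limit in every dimension at all functions with Lipschitz level sets, and in the plane at all $\mathrm{BV}$ functions. When $p=1$ and $d\ge3$, we do not identify the limit at the remaining functions. A restriction to regular limits is familiar from the phase field approximation of the Willmore energy studied by M.~R\"oger and R.~Sch\"atzle \cite{RS}.

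The results are stated in Section \ref{sec:main}. For $p>1$ we slice along lines, as in \cite{Go,CNP}. Section \ref{sec:1D} treats the resulting $1$-dimensional functionals, and Section \ref{sec:p} recovers the full gradient from finitely many directions. For $p=1$ a single line carries no information on curvature, so we slice along planes. In Section \ref{sec:curves} we bound the energy of a plane curve from below by counting its short chords, and in Section \ref{sec:1} we integrate this bound over all planes.

\paragraph{Notation.}
We set $\hat z:=z/|z|$, and we write $\partial_e$ and $\D_e$ for the weak and the distributional derivative in the direction $e$. Integrals on spheres, subspaces, and hypersurfaces are taken w.r.t.\ the Hausdorff measure of the corresponding dimension, and $\omega_{d-1}$ is the volume of the unit ball of $\R^{d-1}$. We identify sets with their characteristic functions. The constants $c,C>0$ may change from line to line, and $\{\eps_\ell\}$ is always an infinitesimal sequence in $(0,1]$. For the standard facts on $\mathrm{BV}$ functions we refer to \cite{AFP}.

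\section{Main results and slicing}\label{sec:main}

Let $d\ge2$, let $\Omega\subset\Rd$ be a bounded open set with Lipschitz boundary, and let $f\colon\R\to[0,+\infty)$ be even and convex, with $f(0)=0$. We always suppose:
\begin{description}
\item[H1:] $G\colon\Rd\to[0,+\infty)$ is Borel and even, and $0<\int_{\Rd}G(z)(1+|z|^2)\de z<+\infty$.
\end{description}
For $h>0$ and $v\in L^1(\R)$, we consider the auxiliary functional
\[
E_h(v):=\frac1{h^2}\int_\R j_h(x)\de x,\qquad
j_h(x):=\int_0^1f(v(x+th))\de t-f\Big(\int_0^1v(x+th)\de t\Big)\ge0 .
\]
Fubini's Theorem gives the slicing formula of \cite{CNP}:
\begin{equation}\label{eq:slicing}
\E_\eps(u)=\int_{\Rd}G(z)|z|^2S_{\eps|z|}(u,\hat z)\de z,\qquad
S_h(u,e):=\int_{e^\perp}E_h\big(\partial_eu(\xi+\,\cdot\,e)\big)\de\xi .
\end{equation}
We take \eqref{eq:slicing} as the definition of $\E_\eps(u)$ when $\F_0(u)=+\infty$.

\subsection*{Superlinear growth}

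The assumptions on the integrand are the following:
\begin{description}
\item[H2:] $f\in C^1(\R)\cap C^2(\R\setminus\{0\})$, and $f''(t)\ge\alpha|t|^{p-2}$ for some $p>1$, $\alpha>0$ and all $t\ne0$.
\item[H3:] setting $\Phi(t):=\int_0^t\sqrt{f''}$, there exists $\Lambda>0$ such that for all $a,b\in\R$
\begin{equation}\label{eq:H3}
f(a)+f(b)-2f\Big(\frac{a+b}2\Big)\le\Lambda\,|\Phi(b)-\Phi(a)|^2 .
\end{equation}
\end{description}
Let $X_p:=\{u\in W^{1,p}(\Rd):u=0\text{ a.e.\ outside }\Omega\}$, and let $V(\xi):=|\xi|^{(p-2)/2}\xi$ for scalar or vector $\xi$. If $V(\nabla u)\in H^1(\Rd;\Rd)$, the chain rule defines $\nabla^2u$ a.e.\ on $\{\nabla u\ne0\}$, and we put
\begin{equation}\label{eq:E0}
\E_0(u):=\frac1{24}\int_{\Rd}\int_{\{\nabla u\cdot z\neq0\}}G(z)|z|^2f''(\nabla u(x)\cdot\hat z)\,|\nabla^2u(x)\hat z\cdot\hat z|^2\de x\de z .
\end{equation}
For the other $u\in X_p$, we put $\E_0(u):=+\infty$.

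\begin{thm}[Compactness and $\Gamma$-convergence, $p>1$]\label{thm:p}
Let {\bf H1} and {\bf H2} hold.
\begin{enumerate}
\item If $u_\ell\in X_p$ and $\sup_\ell\E_{\eps_\ell}(u_\ell)<+\infty$, then $\{u_\ell\}$ is precompact in $W^{1,p}(\Rd)$, and its cluster points $u$ satisfy $V(\nabla u)\in H^1$.
\item If $u_\ell,u\in X_p$ and $u_\ell\to u$ in $L^1$, then $\E_0(u)\le\liminf_\ell\E_{\eps_\ell}(u_\ell)$.
\item Let $u\in X_p$. If {\bf H3} holds, or only if \eqref{eq:H3} holds for $|a|,|b|\le\|\nabla u\|_{L^\infty}$, then $\E_\eps(u)\le24\Lambda\,\E_0(u)$ for all $\eps>0$, and $\lim_{\eps\to0^+}\E_\eps(u)=\E_0(u)$.
\end{enumerate}
In particular, under {\bf H1}--{\bf H3}, $\{\E_\eps\}$ $\Gamma$-converges to $\E_0$ on $X_p$, both in $L^1$ and in $W^{1,p}$.
\end{thm}

\begin{rmk}[Admissible integrands]
We recall the elementary estimates
\begin{equation}\label{eq:V}
|a|^p-|b|^p-p|b|^{p-2}b\,(a-b)\simeq(|a|+|b|)^{p-2}|a-b|^2\simeq|V(a)-V(b)|^2,
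\end{equation}
with constants depending on $p>1$. They show that $|t|^p$ fulfils {\bf H3}.

So does any $f$ as in {\bf H2} such that $f''$ is nondecreasing on $(0,+\infty)$, however fast it grows. Indeed, for $a<b$ the left-hand side of \eqref{eq:H3} equals $\int_a^bf''(t)\min\{t-a,b-t\}\de t$. Since $f''\ge f''(t)$ on one side of $t$, we have $\sqrt{f''(t)}\min\{t-a,b-t\}\le\Phi(b)-\Phi(a)$, whence \eqref{eq:H3} with $\Lambda=1$. The same formula shows that {\bf H3} is stable under sums and under replacement of $f''$ by a comparable function.

Finally, if $f\in C^2(\R)$ is strongly convex, \eqref{eq:H3} holds on bounded sets, and it holds on $\R$ when $f''$ is bounded. Thus Theorem \ref{thm:p} contains the main result of \cite{CNP}. The functions considered in \cite[Theorem 2.1]{Pa} are covered by subtracting a constant and replacing $\Omega$ with a larger ball.
\end{rmk}

\subsection*{Linear growth}

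Let now $f(t)=|t|$ and $X_1:=\{u\in\mathrm{BV}(\Rd):u=0\text{ a.e.\ outside }\Omega\}$. The first identity in \eqref{eq:slicing} holds with
\begin{equation}\label{eq:S1}
S_h(u,e):=\frac1{h^2}\Big(|\D_eu|(\Rd)-\frac1h\|u(\,\cdot+he)-u\|_{L^1}\Big).
\end{equation}
In this case we require the following condition, which is void for radial kernels:
\begin{description}
\item[H4:] $G_0\le G\le G_1$ for two radial kernels $G_0$, $G_1$ that satisfy {\bf H1}.
\end{description}
Then $g(e):=\int_0^{+\infty}G(re)r^{d+1}\de r$ lies between two positive constants on $\Sp^{d-1}$.

A \emph{Lipschitz set} is a bounded open set $U$, possibly empty, which near each boundary point is the subgraph of a Lipschitz function in suitable orthonormal coordinates. If these functions can be chosen in $H^2$ as well, we say that $U$ is \emph{of class $H^2$}. In that case, denoting by $\nu$ the normal and by $\II$ the second fundamental form, we set
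\[
\W(U):=\frac1{12}\int_{\partial U}\int_{\Sp^{d-1}\cap\nu(x)^\perp}g(e)\,\II_x(e,e)^2\de e\de x .
\]
For the other Lipschitz sets, $\W(U):=+\infty$.

Let $U_t(u):=\{u>t\}$ for $t>0$ and $U_t(u):=\{u<t\}$ for $t<0$. We denote by $\XL$ the class of all $u\in X_1$ such that, for a.e.\ $t$, $U_t(u)$ is a Lipschitz set up to a negligible set. It contains the Lipschitz subsets of $\Omega$ and, by Sard's Theorem, $C^\infty_{\rm c}(\Omega)$. For $u\in\XL$ and $u\in X_1$ respectively, we define
\[
\E_0(u):=\int_\R\W(U_t(u))\de t,\qquad
\overline\E_0(u):=\inf\Big\{\liminf_k\E_0(u_k):u_k\in\XL,\ u_k\to u\text{ in }L^1\Big\}.
\]
The integrand is measurable by Proposition \ref{prop:point} below.

\begin{thm}[Compactness and $\Gamma$-convergence, $p=1$]\label{thm:1}
Let $f(t)=|t|$ and let {\bf H1} and {\bf H4} hold.
\begin{enumerate}
\item $|\D u|(\Rd)\le C\E_\eps(u)$ for all $u\in X_1$ and $\eps\in(0,1]$. Hence sequences with equibounded energy are precompact in $L^1$.
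\item For every $u\in X_1$ there exist $u_\ell\in X_1$ with $u_\ell\to u$ in $L^1$ and $\limsup_\ell\E_{\eps_\ell}(u_\ell)\le\overline\E_0(u)$.
\item Let $u_\ell,u\in X_1$ and $u_\ell\to u$ in $L^1$. If $u\in\XL$, then
$\E_0(u)=\overline\E_0(u)\le\liminf_\ell\E_{\eps_\ell}(u_\ell)$.
\item If $d=2$, then $\{\E_\eps\}$ $\Gamma$-converges in $L^1$ to $\overline\E_0$ on the whole of $X_1$.
\end{enumerate}
\end{thm}

\begin{rmk}[Nonlocal perimeters]
If $G(z)=|z|K(z)/2$ and $K_\eps:=\eps^{-d}K(\cdot/\eps)$, then
\[
\F_\eps(U)=\frac1\eps\int_U\int_{\Rd\setminus U}K_\eps(y-x)\de y\de x
\]
is the rescaled nonlocal perimeter of \cite{Pa}, and $\F_0(U)$ is its local limit. At a Lipschitz set the constant sequence is a recovery sequence, by Proposition \ref{prop:point}. So $\W(U)$ is also the $\Gamma$-limit among sets. When $G$ is radial, $g$ is constant and, with $H:=\operatorname{tr}\II$,
\[
\W(U)=\frac{g\,\omega_{d-1}}{12(d+1)}\int_{\partial U}\big(H^2+2|\II|^2\big).
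\]
This applies, for instance, to the Yukawa kernel $K(z)=e^{-|z|}/|z|$ in $\R^3$.
\end{rmk}

\begin{rmk}[Open cases]
We do not know whether \textit{(iv)} holds when $d\ge3$. Neither do we know whether the $\Gamma$-convergence in Theorem \ref{thm:p} can fail without {\bf H3}.
\end{rmk}

\section{$\Gamma$-convergence of the auxiliary functionals}\label{sec:1D}

In this section and in the next one we assume {\bf H2}. Let $Y$ be the space of the functions in $L^p(\R)$ that vanish outside a given bounded interval. For $v\in Y$ we set
\[
E_0(v):=\frac1{24}\int_\R|(\Phi\circ v)'|^2\quad\text{if }\Phi\circ v\in H^1(\R),\qquad E_0(v):=+\infty\quad\text{otherwise},
\]
and we define $S_0$ as in \eqref{eq:slicing}. With $R(a,m):=f(a)-f(m)-f'(m)(a-m)=\int_m^af''(s)(a-s)\de s$, we have
\begin{equation}\label{eq:jh}
j_h(x)=\int_0^1R\big(v(x+th),m(x)\big)\de t,\qquad m(x):=\int_0^1v(x+th)\de t .
\end{equation}

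\begin{prop}[Pointwise limit]\label{prop:1Dsup}
Let $E_0(v)<+\infty$ and let \eqref{eq:H3} hold on the range of $v$. Then $E_h(v)\le24\Lambda E_0(v)$ and $\lim_{h\to0^+}E_h(v)=E_0(v)$.
\end{prop}
\begin{proof}
Since $\Phi$ is a homeomorphism of $\R$, $v$ is continuous. Let $[a,b]:=v([x,x+h])$ and let $q$ be the affine function that agrees with $f$ at $a$ and $b$. The function $q-f$ is concave and nonnegative on $[a,b]$, so
\[
j_h(x)\le(q-f)(m(x))\le2(q-f)\Big(\frac{a+b}2\Big)\le\Lambda|\Phi(b)-\Phi(a)|^2\le\Lambda h\int_x^{x+h}|(\Phi\circ v)'|^2 .
\]
This gives the bound, and it shows that $h^{-2}j_h$ is dominated by functions that converge in $L^1(\R)$ and a.e.\ to $\Lambda|(\Phi\circ v)'|^2$. This limit vanishes a.e.\ on $\{v=0\}$. At a.e.\ other point $v$ is differentiable, and \eqref{eq:jh} yields $h^{-2}j_h\to f''(v)|v'|^2/24$. We conclude by the generalised Dominated Convergence Theorem.
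\end{proof}

For the lower limit we use the test function of \cite{CNP}, but we apply it to a truncation of $\Phi\circ v$ in place of $v$.

\begin{prop}[Lower limit]\label{prop:1Dinf}
If $h_\ell\to0^+$ and $v_\ell\to v$ in $Y$, then $E_0(v)\le\liminf_\ell E_{h_\ell}(v_\ell)$.
\end{prop}
\begin{proof}
Let $\psi\in C_{\rm c}(\R\setminus\{0\})$ satisfy $0\le\psi<\sqrt{f''}$ on $\R\setminus\{0\}$, and let $\Psi(t):=\int_0^t\psi$. We claim that for some $\lambda_0>0$
\begin{equation}\label{eq:dual}
R(a,m)\ge\lambda\big(\Psi(a)-\Psi(m)\big)-\frac{\lambda^2}2\qquad\text{for all }a,m\in\R,\ |\lambda|\le\lambda_0 .
\end{equation}
Choose $\rho>0$ so small that $f''(s)\ge\max\{\psi(t)^2,\rho\}$ whenever $t\in\operatorname{supp}\psi$ and $|s-t|\le\rho$. If $|a-m|\le\rho$, then $R(a,m)\ge\frac12|\Psi(a)-\Psi(m)|^2$, and \eqref{eq:dual} follows. If $|a-m|>\rho$ and $\Psi(a)\ne\Psi(m)$, then $f''\ge\rho$ on an interval of length $\rho$ between $a$ and $m$, so that $R(a,m)\ge\rho^3/2$. As $\Psi$ is bounded, the claim is proved.

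Let $\eta\in C^\infty_{\rm c}(\R)$ and $h=h_\ell$. We insert \eqref{eq:dual} in \eqref{eq:jh} with $\lambda=h\eta(x)(t-\frac12)$. Since $t-\frac12$ has zero mean, for large $\ell$ we find
\[
E_h(v_\ell)\ge\int_\R\int_0^1\Big(t-\frac12\Big)\frac{\eta(x-th)-\eta(x)}h\,\Psi(v_\ell(x))\de t\de x-\frac1{24}\int_\R\eta^2 .
\]
The right-hand side tends to $-\frac1{12}\int\eta'\,\Psi(v)-\frac1{24}\int\eta^2$. If the lower limit is finite, the supremum over $\eta$ shows that $\Psi\circ v\in H^1(\R)$ and $\frac1{24}\int|(\Psi\circ v)'|^2\le\liminf_\ell E_{h_\ell}(v_\ell)$. Lastly, we let $\psi$ increase to $\sqrt{f''}$ and use the lower semicontinuity of the Dirichlet integral.
\end{proof}

We shall use twice the following inequality, valid for $w$ in $L^2(\R)$ or in $L^2(\R/L\mathbb Z)$:
\begin{equation}\label{eq:fourier}
\|w(\,\cdot+t)-w\|_{L^2}^2\le C\,\frac{t^2+h^2}{h^2}\int_0^1\!\!\int_0^1\|w(\,\cdot+ah)-w(\,\cdot+bh)\|_{L^2}^2\de a\de b .
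\end{equation}
It follows from Plancherel's identity. At frequency $k$ the symbol on the left is at most $\min\{4,t^2k^2\}$, while that of the double integral is $2-2\sin^2(hk/2)/(hk/2)^2\ge c\min\{1,h^2k^2\}$.

\begin{lemma}[Lower bound on the energy]\label{lem:low}
For all $u\in X_p$, $e\in\Sp^{d-1}$, $h\ge0$, and $t\in\R$,
\begin{equation}\label{eq:low}
\|V(\partial_eu)(\,\cdot+te)-V(\partial_eu)\|_{L^2(\Rd)}^2\le C(t^2+h^2)S_h(u,e).
\end{equation}
\end{lemma}
\begin{proof}
By {\bf H2} and \eqref{eq:V}, $R(a,m)\ge c|V(a)-V(m)|^2$. If $h>0$, it suffices to apply \eqref{eq:jh} and \eqref{eq:fourier} on each line parallel to $e$. If $h=0$, we use that $V\circ\Phi^{-1}$ is Lipschitz.
\end{proof}

\section{$\Gamma$-convergence of the rate functionals: superlinear growth}\label{sec:p}

Estimate \eqref{eq:low} controls $\partial_eu$ only along $e$. To combine several directions $e_1,\dots,e_N$, we write $\partial_j:=\partial_{e_j}$ and we introduce the commuting operators
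\[
A_j^rw(x):=\int_0^1w(x+sre_j)\de s,\qquad r>0 .
\]

\begin{lemma}[Compactness]\label{lem:cpt}
If $u_\ell\in X_p$ and $\sup_\ell\E_{\eps_\ell}(u_\ell)<+\infty$, then $\{u_\ell\}$ is precompact in $W^{1,p}(\Rd)$.
\end{lemma}
\begin{proof}
Let $N:=2d-1$ and let $Z$ be a set of finite positive measure on which $G(z)|z|^2\ge c$. By \eqref{eq:slicing} and Fatou's Lemma, $\liminf_\ell\sum_jS_{\eps_\ell|z_j|}(u_\ell,\hat z_j)$ is finite for a.e.\ $(z_1,\dots,z_N)\in Z^N$. We fix such an $N$-tuple so that any $d$ of the vectors $e_j:=\hat z_j$ are linearly independent, and we pass to a subsequence along which the sum is bounded.

Choosing $t>\diam\Omega$ in \eqref{eq:low}, we see that $\{\nabla u_\ell\}$ is bounded in $L^p$. By \eqref{eq:V} and H\"older's inequality, $w\mapsto V^{-1}(w)$ is uniformly continuous from bounded subsets of $L^2$ to $L^p$. Hence \eqref{eq:low} also gives
\begin{equation}\label{eq:small}
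\lim_{r\to0^+}\limsup_\ell\|(1-A_j^r)\partial_ju_\ell\|_{L^p}=0\qquad\text{for all }j .
\end{equation}
We now expand the product in the identity
\[
\nabla u_\ell=\prod_{j=1}^{2d-1}\big[A_j^r+(1-A_j^r)\big]\nabla u_\ell .
\]
Each term has either $d$ factors of type $A_j^r$ or $d$ factors of type $1-A_j^r$. In the first case it is the convolution of $\nabla u_\ell$ with a compactly supported $L^1$ function, so it is precompact in $L^p$ for fixed $r$. In the second case, we express $\nabla u_\ell$ through the derivatives $\partial_ju_\ell$ that correspond to those $d$ factors, and the term is small by \eqref{eq:small}. Therefore $\{\nabla u_\ell\}$ is totally bounded in $L^p$, and Poincar\'e's inequality concludes the proof.
\end{proof}

\begin{lemma}[Slicing of the limit]\label{lem:dom}
For all $u\in X_p$, $\E_0(u)=\int_{\Rd}G(z)|z|^2S_0(u,\hat z)\de z$.
\end{lemma}
\begin{proof}
Suppose first that $V(\nabla u)\in H^1$. On a.e.\ line parallel to $e$, the function $v=\partial_eu$ is continuous. It is also locally absolutely continuous on $\{v\ne0\}$, with $v'=\nabla^2u\,e\cdot e$. Thus $24E_0(v)=\int_{\{v\ne0\}}f''(v)|v'|^2$, both sides being possibly infinite, and the formula follows.

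It remains to show that $V(\nabla u)\in H^1$ when the right-hand side is finite. In that case $S_0(u,e)<+\infty$ on a set of directions of positive measure. We pick in it $N:=\frac{d(d+1)}2+d-1$ generic directions, so that any $d$ of them are independent and any $\frac{d(d+1)}2$ of the matrices $e_j\otimes e_j$ span the symmetric matrices. By \eqref{eq:low}, $\partial_jV(\partial_ju)\in L^2$ for all $j$.

Let $p\le2$. Then $V^{-1}$ is of class $C^1$, and H\"older's inequality gives $\partial_j^2u\in L^p$. Hence $u\in W^{2,p}(\Rd)$. Since $\partial_j^2u=0$ a.e.\ on $\{\partial_ju=0\}$, a.e.\ on $\{\nabla u\ne0\}$ we have
\[
|\nabla u|^{p-2}|\nabla^2u|^2\le C\sum_j|\nabla u|^{p-2}|\partial_j^2u|^2\le C\sum_j|\partial_jV(\partial_ju)|^2 .
\]
So $(\delta+|\nabla u|)^{(p-2)/2}\nabla u$ is bounded in $H^1$ as $\delta\to0^+$, and $V(\nabla u)\in H^1$.

Let $p>2$. For any $\xi$, at most $d-1$ indices satisfy $|\xi\cdot e_j|<c|\xi|$. Hence, for all symmetric matrices $B$,
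\begin{equation}\label{eq:alg}
|\xi|^{p-2}|B|^2\le C\sum_j|\xi\cdot e_j|^{p-2}|Be_j\cdot e_j|^2 .
\end{equation}
Set $u_r:=A_1^r\cdots A_N^ru$. For a probability measure $\mu_j$ on $\{|y|\le Nr\}$ we have
\begin{equation}\label{eq:second}
\partial_j^2u_r(x)=\frac1r\int\big[\partial_ju(x+y+re_j)-\partial_ju(x+y)\big]\de\mu_j(y).
\end{equation}
As $|a-b|^p\le C|V(a)-V(b)|^2$, \eqref{eq:low} yields $\|\nabla^2u_r\|_{L^p}\le Cr^{2/p-1}$. Moreover, $u_{2r}$ is an average of translates of $u_r$ by vectors of length at most $Nr$, so $\|\nabla u_{2r}-\nabla u_r\|_{L^p}\le Cr^{2/p}$. Summing over the scales $2^{-k}r$, and using the bound on $\nabla^2u_r$ once more, we get
\begin{equation}\label{eq:besov}
\|\nabla u(\,\cdot+y)-\nabla u_r\|_{L^p}^p\le Cr^2\qquad\text{for }|y|\le Nr .
\end{equation}
By \eqref{eq:V} and Young's inequality, all $a,b,m\in\R$ satisfy
\[
|m|^{p-2}|a-b|^2\le C\big(|a|^{p-2}+|a-m|^{p-2}\big)|a-b|^2\le C\big(|V(a)-V(b)|^2+|a-m|^p\big).
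\]
We choose $m=\partial_ju_r(x)$, $a=\partial_ju(x+y)$, and $b=\partial_ju(x+y+re_j)$. Then \eqref{eq:second}, \eqref{eq:low}, and \eqref{eq:besov} give $\int|\partial_ju_r|^{p-2}|\partial_j^2u_r|^2\le C$. By \eqref{eq:alg}, $V(\nabla u_r)$ is bounded in $H^1$, and we let $r\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
In \textit{(ii)} we may suppose that the lower limit is a finite limit. By Lemma \ref{lem:cpt}, along a subsequence $\sum_\ell\|\nabla u_\ell-\nabla u\|_{L^p}^p<+\infty$. Then, for every $e$, $\partial_eu_\ell\to\partial_eu$ in $L^p$ on a.e.\ line parallel to $e$. Statement \textit{(ii)} follows from \eqref{eq:slicing}, Fatou's Lemma, Proposition \ref{prop:1Dinf}, and Lemma \ref{lem:dom}. Together with Lemma \ref{lem:cpt}, it gives \textit{(i)}. It also gives \textit{(iii)} when $\E_0(u)=+\infty$. When $\E_0(u)<+\infty$, \textit{(iii)} follows from Proposition \ref{prop:1Dsup} and Lemma \ref{lem:dom} by dominated convergence in \eqref{eq:slicing}.
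\end{proof}

\section{The energy of plane curves}\label{sec:curves}

From now on $f(t)=|t|$, and {\bf H1} and {\bf H4} are in force. We first record three consequences of \eqref{eq:S1} that hold in any dimension.

Both terms in \eqref{eq:S1} obey the Coarea Formula, so
\begin{equation}\label{eq:coarea}
\E_\eps(u)=\int_\R\E_\eps(U_t(u))\de t .
\end{equation}
Next, by Reshetnyak's Continuity Theorem, $\E_\eps$ is continuous under strict convergence in $\mathrm{BV}$. In lower bounds we may therefore replace functions and sets by smooth ones, supported in an arbitrarily small neighbourhood of the original support.

Finally, let $U$ be a Lipschitz set and let $N(x,e)$ be the number of points of $\partial U$ on the segment $[x,x+he]$. Then $\int N\de x=h|\D_e\chi_U|(\Rd)$, and $|\chi_U(x+he)-\chi_U(x)|$ is the parity of $N$ for a.e.\ $x$. Thus
\begin{equation}\label{eq:count}
h^3S_h(U,e)=\int_{\Rd}2\Big\lfloor\frac{N(x,e)}2\Big\rfloor\de x .
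\end{equation}

In the rest of the section $d=2$. If $U$ is smooth and bounded, then $\chi_U=\sum_j\pm\chi_{U_j}$, where the $U_j$ are the Jordan domains enclosed by the components of $\partial U$. The first term in \eqref{eq:S1} is additive over the $U_j$, and the $L^1$ norm is subadditive. Hence
\begin{equation}\label{eq:super}
\sum_j\E_\eps(U_j)\le\E_\eps(U).
\end{equation}
So we focus on a smooth Jordan domain $U$, and we let $\gamma\colon\R/L\mathbb Z\to\partial U$ be an arclength parametrisation.

\begin{lemma}[Short chords]\label{lem:chords}
Let $0<h<L$, let $e,n\in\Sp^1$ be orthogonal, and set $w:=n\cdot\gamma$. Let $N^\pm(s,\lambda)$ be the number of connected components of $\{\pm(w-\lambda)>0\}$ that are contained in $[s,s+h]$. Suppose that $T^\pm\subset\R/L\mathbb Z$ are Borel sets, possibly empty, and that each point of $T^+$ has distance larger than $h$ from each point of $T^-$. Then
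\[
h^3S_h(U,e)\ge2\int_{T^+}\int_\R N^+(s,\lambda)\de\lambda\de s+2\int_{T^-}\int_\R N^-(s,\lambda)\de\lambda\de s .
\]
\end{lemma}
\begin{proof}
Fix a regular value $\lambda$ of $w$. Consider the arcs $I$ that are counted by $N^+(s,\lambda)$ for some $s\in T^+$, or by $N^-(s,\lambda)$ for some $s\in T^-$. No two of them share an endpoint. For arcs of the same sign this holds because $\lambda$ is regular, and for arcs of opposite sign because of the assumption on $T^\pm$.

Hence, for $x$ on the line $\{n\cdot x=\lambda\}$, $\lfloor N(x,e)/2\rfloor$ is at least the number of these arcs whose two endpoints are mapped by $\gamma$ into $[x,x+he]$. The images of the endpoints of $I$ are at distance at most $|I|$. So $I$ is counted for a set of points $x$ of length at least
\[
(h-|I|)^+=|\{s:I\subset[s,s+h]\}|.
\]
We sum over $I$, integrate in $\lambda$, and use \eqref{eq:count}.
\end{proof}

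\begin{lemma}[Lower bound on the energy]\label{lem:curve}
For all $\eps>0$ and $t\in\R$,
\begin{gather}
\|\gamma'(\,\cdot+t)-\gamma'\|_{L^2(0,L)}^2\le C(t^2+\eps^2)\,\E_\eps(U),\label{eq:tangent}\\
L\le C\big((\diam U)^2+\eps^2\big)\,\E_\eps(U),\label{eq:length}
\end{gather}
where $C$ depends only on $G_0$.
\end{lemma}
\begin{proof}
For $h>0$ let $m(s):=\int_0^1\gamma'(s+th)\de t$. We claim that
\begin{equation}\label{eq:arcchord}
\int_0^L(1-|m|)\de s\le\frac{h^2}2\int_{\Sp^1}S_h(U,e)\de e .
\end{equation}
Let $h<L$. If $w=\lambda$ has $k$ solutions in $[s,s+h]$ and $\lambda$ is regular, then $N^++N^-=(k-1)^+\ge\lfloor k/2\rfloor$. Integrating in $\lambda$, we get
\[
\int_s^{s+h}|w'|-|w(s+h)-w(s)|\le2\int_\R(N^++N^-)\de\lambda .
\]
We integrate in $s$ and apply Lemma \ref{lem:chords} once for each sign, which bounds the result by $2h^3S_h(U,e)$. Since $\int_{\Sp^1}|n\cdot\zeta|\de n=4|\zeta|$, a further integration in $n$ gives \eqref{eq:arcchord}.

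If $h\ge L$, then $|U|\le\frac12|\D_e\chi_U|(\R^2)\diam U\le\frac h4|\D_e\chi_U|(\R^2)$. So $h^2S_h(U,e)\ge\frac12|\D_e\chi_U|(\R^2)$, and the right-hand side of \eqref{eq:arcchord} is at least $L$. The claim is proved.

Now, $\int_0^1\int_0^1|\gamma'(s+ah)-\gamma'(s+bh)|^2\de a\de b=2(1-|m|^2)\le4(1-|m|)$. By \eqref{eq:fourier} and \eqref{eq:arcchord} with $h=\eps r$,
\[
\|\gamma'(\,\cdot+t)-\gamma'\|^2_{L^2}\le C(1+r^2)(t^2+\eps^2)\int_{\Sp^1}S_{\eps r}(U,e)\de e .
\]
Integration against $G_0(r)r^3(1+r^2)^{-1}\de r$ yields \eqref{eq:tangent}. The mean of $\gamma'$ on any interval of length $2\diam U$ has norm at most $1/2$. Thus \eqref{eq:length} follows by averaging \eqref{eq:tangent} over $t\in(0,2\diam U)$.
\end{proof}

We call \emph{limit system} an $H^2$ immersion $\gamma\colon\T\to\R^2$ of a finite disjoint union of circles $\T$ that is a uniform limit of smooth embeddings. We denote by $\gamma^j$ its components and by $\Ind\gamma^j$ their winding number functions, and we set
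\[
\W(\gamma):=\frac16\int_\T g(\tau)\kappa^2\de s,
\]
where $\tau$, $\kappa$, and $\de s$ are the unit tangent, the curvature, and the arclength element. This equals $\W(U)$ when $\gamma$ parametrises $\partial U$.

The compactness part of the next proof follows the same scheme as \cite{MNS}: we bound the difference quotients of the tangent and we discard the short curves.

\begin{prop}[Lower limit in the plane]\label{prop:plane}
For each $\ell$, let $\{U_{\ell,j}\}_j$ be finitely many smooth Jordan domains in a fixed disc, with pairwise disjoint boundaries, and let $\sigma_{\ell,j}\in\{\pm1\}$. Suppose that $M:=\liminf_\ell\sum_j\E_{\eps_\ell}(U_{\ell,j})<+\infty$. Then there exist a limit system $\gamma$, obtained as the limit of some of the boundaries, and signs $\sigma_j$ such that, along a subsequence,
\[
\sum_j\sigma_{\ell,j}\chi_{U_{\ell,j}}\to\sum_j\sigma_j|\Ind\gamma^j|\quad\text{in }L^1,\qquad\text{and}\qquad\W(\gamma)\le M .
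\]
\end{prop}
\begin{proof}
\emph{Step 1: compactness.} We may suppose that the lower limit is a limit. By \eqref{eq:length}, the total length is bounded. Since the diameter is smaller than the length, \eqref{eq:length} also shows that each curve has length either at least $c=c(M)$ or at most $C\eps_\ell^2\E_{\eps_\ell}(U_{\ell,j})$. The curves of the second kind have vanishing total length, so the sum of the areas they enclose vanishes, and we discard them. Up to subsequences, the number of the other curves and their signs are constant.

We regard each remaining curve as a periodic map $\gamma_\ell$ on $\R$ with unit speed, and we may suppose that its period tends to some $L>0$. By \eqref{eq:tangent} and the Riesz--Kolmogorov criterion, along a subsequence $\gamma_\ell$ converges in $H^1_{\rm loc}$ to an $L$-periodic $H^2$ curve with unit speed. After a linear change of parameter, the limits form a limit system. The winding numbers converge outside its image, which is negligible, and this gives the $L^1$ convergence.

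It suffices to prove the energy bound for one curve, whose limit we call $\gamma$. Write $\gamma'=(\cos\theta,\sin\theta)$, and regard even functions on $\Sp^1$ as $\pi$-periodic functions of the angle. Fix $r>0$ and set $h:=\eps_\ell r$. We shall show that
\begin{equation}\label{eq:goal}
\liminf_\ell\int_{\Sp^1}k(e)S_h(U_\ell,e)\de e\ge\frac16\int_0^Lk(\theta)|\theta'|^2\de s
\end{equation}
for every bounded, even Borel function $k\ge0$. By truncation, \eqref{eq:goal} then holds for $k(e)=G(re)$. Integration against $r^3\de r$ and Fatou's Lemma give the conclusion.

\emph{Step 2: chords.} For $s\in(0,L)$ and $t\in[0,1]$, we put
\begin{gather*}
m(s):=\int_0^1\gamma_\ell'(s+th)\de t,\qquad\tilde m(s):=\int_0^16t(1-t)\gamma_\ell'(s+th)\de t,\\
y(s,t):=\frac{\gamma_\ell(s+th)-(1-t)\gamma_\ell(s)-t\gamma_\ell(s+h)}{h^2}=\frac1h\int_0^t\big[\gamma_\ell'(s+ah)-m(s)\big]\de a .
\end{gather*}
An integration by parts gives $\tilde m'=-12\int_0^1y\de t$. By \eqref{eq:tangent}, the functions $y$, $m'$, $\tilde m'$, and $(m-\tilde m)/h$ are bounded in $L^2$. So $m$ and $\tilde m$ converge uniformly to $\gamma'$. Their angles $\theta_\ell$ and $\tilde\theta_\ell$ converge uniformly to $\theta$, and $\|\theta_\ell-\tilde\theta_\ell\|_{L^2}\le Ch$. Let $\tau:=m/|m|$ and let $\nu$ be its rotation by $\pi/2$. Then
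\begin{equation}\label{eq:curv}
-\int_0^1\nu\cdot y\de t-\frac{\tilde\theta_\ell'}{12}\to0\qquad\text{in }L^2(0,L).
\end{equation}

\emph{Step 3: choice of the lines.} Let $\eta\in C^\infty_{\rm c}(0,L)$ be such that $\{\eta>0\}$ and $\{\eta<0\}$ have positive distance. These functions are dense in $L^2$. By the theorems of Lusin and Egorov, there is a closed $\pi$-periodic set $Z\subset\R$, whose complement has arbitrarily small measure in a period, such that $k|_Z$ is continuous and
\begin{equation}\label{eq:egorov}
\lim_{\rho\to0^+}\ \sup_{a\in Z}\ \frac1\rho\int_{a-\rho}^{a+\rho}|k-k(a)|=0 .
\end{equation}

For $n\in\Sp^1$ and $w=n\cdot\gamma_\ell$, in the notation of Lemma \ref{lem:chords} we have
\[
\int_\R N^+(s,\lambda)\de\lambda\ge b(s,n):=\max_{[s,s+h]}w-\max\{w(s),w(s+h)\},
\]
and likewise $\int_\R N^-\de\lambda\ge b(s,-n)$. Where $\eta(s)\neq0$, we set $\sigma:=\sign\eta(s)$ and
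\[
\beta:=h|\eta(s)|\Big(\frac12-t\Big),\qquad n(s,t):=-\sigma\cos\beta\;\nu(s)-\sin\beta\;\tau(s).
\]
The lines orthogonal to $n(s,t)$ have angle $\theta_\ell-\sigma\beta$. For this normal, the larger of $w(s)$ and $w(s+h)$ is the former if $t\le1/2$, and the latter if $t\ge1/2$. We compare it with $w(s+th)$. Since $\nu\cdot m=0$ and $|\gamma_\ell'|=1$, we find
\begin{equation}\label{eq:bump}
b(s,n(s,t))\ge-\sigma h^2\cos\beta\;\nu\cdot y-h|\beta|\min\{t,1-t\}.
\end{equation}

Let $T(n)$ be the set of all $s$ such that $\eta(s)\ne0$, $\tilde\theta_\ell(s)\in Z$, and $n=n(s,t)$ for some $t\in[0,1]$. For large $\ell$, two points of $\{\eta\ne0\}$ at distance at most $h$ have the same $\sigma$ and almost the same $\nu$. So Lemma \ref{lem:chords} applies with $T^\pm=T(\pm n)$. We multiply its inequality by $k(e)$ and integrate in $n$. The two summands contribute equally, and $\mathrm dn=h|\eta|\de t$ for fixed $s$. With \eqref{eq:bump}, we obtain
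\begin{multline}\label{eq:tested}
\int_{\Sp^1}k(e)S_h(U_\ell,e)\de e\\
\ge4\int_0^L\!\!\int_0^1\chi_Z(\tilde\theta_\ell)\,k(\theta_\ell-\sigma\beta)\,\eta\,\Big[-\cos\beta\;\nu\cdot y-\eta\,\big|\tfrac12-t\big|\min\{t,1-t\}\Big]\de t\de s .
\end{multline}

\emph{Step 4: passage to the limit.} The bounded function $\chi_Z(\tilde\theta_\ell)\,|\eta|\,|k(\theta_\ell-\sigma\beta)-k(\tilde\theta_\ell)|$ tends to $0$ in $L^1$, hence in $L^2$. Indeed, for any $P>0$, its integral in $t$ vanishes uniformly on $\{|\theta_\ell-\tilde\theta_\ell|\le Ph\}$ by \eqref{eq:egorov}, while the complement of this set has measure at most $CP^{-2}$. The bracket in \eqref{eq:tested} is bounded in $L^2$, so we may replace $k(\theta_\ell-\sigma\beta)$ with $k(\tilde\theta_\ell)$.

Let $k_Z:=k\chi_Z$. By \eqref{eq:curv} and $\int_0^1|\frac12-t|\min\{t,1-t\}\de t=\frac1{24}$, the right-hand side of \eqref{eq:tested} equals
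\[
\frac13\int_0^L\eta\,k_Z(\tilde\theta_\ell)\,\tilde\theta_\ell'\de s-\frac16\int_0^L\eta^2k_Z(\tilde\theta_\ell)\de s+o(1).
\]
The first integral converges, because $k_Z(\tilde\theta_\ell)\tilde\theta_\ell'$ is the derivative of a fixed Lipschitz function of $\tilde\theta_\ell$. In the second one, $k_Z$ is upper semicontinuous. Hence the left-hand side of \eqref{eq:goal} is at least
\[
\int_0^Lk_Z(\theta)\Big(\frac{\eta\,\theta'}3-\frac{\eta^2}6\Big)\de s .
\]
We let $\eta\to\theta'$ in $L^2$, and then we let $Z$ increase to a set of full measure. As $\theta'=0$ a.e.\ on the preimage of a negligible set, \eqref{eq:goal} follows.
\end{proof}

The last lemma of the section separates the branches of a limit system. Approximations of this kind underlie the relaxation of the elastica functional, see \cite{BDP,BM} for sets and \cite{MN} for functions. We give a direct proof of the version we need.

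\begin{lemma}[Separation]\label{lem:sep}
Let $\gamma\colon\T\to\R^2$ be a limit system. Then all the branches through a point of $\gamma(\T)$ have the same tangent line, and $\gamma$ is the limit in $H^2$ of $H^2$ embeddings.
\end{lemma}
\begin{proof}
Let $\gamma_\ell$ be the approximating embeddings. A transversal crossing persists under uniformly small perturbations, so the first assertion holds.

It follows that we can cover $\gamma(\T)$ with finitely many small open squares $Q_i$ with the following property. The preimage of the concentric square of double size is a finite union of disjoint arcs, the \emph{branches}, each mapped onto a graph of slope less than $1/4$ that passes through the centre and joins two opposite sides. Let $\nu_i$ be the vertical direction of $Q_i$.

For large $\ell$, the image under $\gamma_\ell$ of each branch contains an arc that crosses $Q_i$ from left to right. These arcs are disjoint, hence ordered from bottom to top, and along a subsequence the order does not depend on $\ell$. Let $j_i(s)\in\mathbb N$ be the rank of the branch that contains $s$. The limit graphs are ordered in the same way in $Q_i$, in the weak sense.

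Let $s\ne s'$ satisfy $\gamma(s)=\gamma(s')=q$, and let $\nu$ be a unit normal at $q$. We claim that the sign of the nonzero number $(j_i(s)-j_i(s'))\,\nu_i\cdot\nu$ is the same for all $Q_i$ that contain $q$. Fix a small arc $I'$ around $s'$, then $\rho>0$ much smaller than $|I'|$, and then $\ell$ large. The number is positive exactly when $\gamma_\ell(s)$ and $q+\rho\nu$ lie on the same side of the crossing arc associated with $s'$. This means that the segment between these two points has intersection number $0$ modulo $2$ with $\gamma_\ell(I')$. The last condition does not involve $i$, so the claim holds.

Take nonnegative $\zeta_i\in C^\infty_{\rm c}(Q_i)$ with $\sum_i\zeta_i=1$ on $\gamma(\T)$, and set
\[
\psi(s):=\sum_i\zeta_i(\gamma(s))\,j_i(s)\,\nu_i .
\]
Then $\psi\in H^2$, and we show that $\gamma+t\psi$ is injective for small $t>0$. Otherwise, along a sequence $t\to0^+$, there are $s_t\neq s_t'$ with limits $s$, $s'$ such that
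\begin{equation}\label{eq:coincide}
\gamma(s_t)-\gamma(s_t')=-t\big(\psi(s_t)-\psi(s_t')\big).
\end{equation}
Clearly $\gamma(s)=\gamma(s')=:q$, and $s\ne s'$ because $\gamma+t\psi$ converges in $C^1$ to an immersion. Orient $\nu$ so that the numbers in the claim are positive. Then $(\psi(s)-\psi(s'))\cdot\nu>0$, so the $\nu$-component of the right-hand side of \eqref{eq:coincide} is at most $-ct$. On the other hand, near $q$ the branch of $s$ lies weakly on the $\nu$-side of the branch of $s'$, and both are $C^1$ and orthogonal to $\nu$ at $q$. Since $|\gamma(s_t)-\gamma(s_t')|=O(t)$, the $\nu$-component of the left-hand side is at least $-o(t)$. This is a contradiction.
\end{proof}

\section{$\Gamma$-convergence of the rate functionals: linear growth}\label{sec:1}

We go back to $d\ge2$. Let $\mathrm d\Pi$ be the invariant probability measure on the $2$-dimensional subspaces of $\Rd$, and let $c_d:=\Ha^{d-1}(\Sp^{d-1})/(2\pi)$. Polar coordinates give $\int_{\Rd}F=c_d\int\int_\Pi F(z)|z|^{d-2}\de z\de\Pi$. Therefore
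\begin{equation}\label{eq:planes}
\E_\eps(u)=c_d\int\int_{\Pi^\perp}\E_\eps^\Pi\big(u|_{\xi+\Pi}\big)\de\xi\de\Pi,
\end{equation}
where $\E_\eps^\Pi$ is the planar functional with kernel $|z|^{d-2}G(z)$, $z\in\Pi$. This kernel satisfies {\bf H1} and {\bf H4} with radial bounds that do not depend on $\Pi$, and its angular weight is the restriction of $g$.

\begin{prop}[Lower limit for sets]\label{prop:sets}
Let $U$ be a Lipschitz set, and let $U_\ell$ be uniformly bounded sets of finite perimeter that converge to $U$ in $L^1$. Then $\W(U)\le\liminf_\ell\E_{\eps_\ell}(U_\ell)$.
\end{prop}
\begin{proof}
We may suppose that $\E_{\eps_\ell}(U_\ell)\to M<+\infty$ and $\sum_\ell|U_\ell\triangle U|<+\infty$. Then, for every $\Pi$ and a.e.\ $\xi$, the slices of $U_\ell$ converge to that of $U$. Set $\mu(\Pi,\xi):=\liminf_\ell\E_{\eps_\ell}^\Pi(U_\ell\cap(\xi+\Pi))$. By \eqref{eq:planes} and Fatou's Lemma,
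\begin{equation}\label{eq:mu}
c_d\int\int_{\Pi^\perp}\mu(\Pi,\xi)\de\xi\de\Pi\le M .
\end{equation}
When $\mu(\Pi,\xi)$ is finite, we approximate the slices by smooth sets and apply \eqref{eq:super} and Proposition \ref{prop:plane}. We obtain a limit system $\gamma$ in $\xi+\Pi$ such that
\begin{equation}\label{eq:cover}
\W(\gamma)\le\mu(\Pi,\xi)\qquad\text{and}\qquad\operatorname{supp}\D\chi_{U\cap(\xi+\Pi)}\subset\gamma(\T).
\end{equation}

\emph{Step 1: $U$ is of class $H^2$.} Near a given boundary point, $U$ is a Lipschitz subgraph in every direction $n$ of an open subset of $\Sp^{d-1}$. By \eqref{eq:mu} and Fubini's Theorem, we can fix such an $n$ so that $\int\mu(\Pi,\xi)\de\xi<+\infty$ for $\Pi=\operatorname{span}\{\omega,n\}$ and a.e.\ unit vector $\omega\in n^\perp$. Let $\varphi$ be the corresponding Lipschitz function, defined on an open subset of $n^\perp$.

Let $\psi$ be the restriction of $\varphi$ to a line parallel to $\omega$ for which \eqref{eq:cover} holds. The graph of $\psi$ lies in $\gamma(\T)$. At each of its points the branches of $\gamma$ have a common tangent by Lemma \ref{lem:sep}, and this is not vertical because $\psi$ is Lipschitz. So, locally, $\psi$ is a continuous selection of finitely many $H^2$ functions $\psi_j$ whose derivatives agree wherever their values do. It follows that $\psi$ is of class $C^1$ and that $\psi'$ is a continuous selection of the $\psi_j'$.

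For any interval $I$ we have $\psi'(I)\subset\bigcup_j\psi_j'(I)$, so the oscillation of $\psi'$ on $I$ is at most $\sum_j\int_I|\psi_j''|$. Thus $\psi'$ is absolutely continuous, and $\psi''=\psi_j''$ a.e.\ on $\{\psi=\psi_j\}$. Since $g\ge c$, we deduce $\int|\psi''|^2\le C\mu(\Pi,\xi)$, with $C$ depending on the Lipschitz constant of $\varphi$. Integration in $\xi$ shows that $\partial_\omega^2\varphi\in L^2$ for a.e.\ $\omega$. Finitely many of the matrices $\omega\otimes\omega$ span the symmetric matrices on $n^\perp$, whence $\varphi\in H^2$.

\emph{Step 2: the sharp constant.} A function in $H^2$ coincides, together with its first two derivatives, with a $C^2$ function outside a set of arbitrarily small measure \cite[Section 3.10]{Z}. So almost all of $\partial U$ is covered by countably many pieces of $C^2$ hypersurfaces with the same $\nu$ and $\II$.

Let $J$ be the length of the projection of $\nu$ on $\Pi$. Where $J>0$, let $e$ be a unit vector in $\Pi\cap\nu^\perp$. The Coarea Formula on $\partial U$ and the slicing of $\D\chi_U$ give
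\[
\int_{\Pi^\perp}\Ha^1\llcorner\big(\partial U\cap(\xi+\Pi)\big)\de\xi=J\,\Ha^{d-1}\llcorner\partial U=\int_{\Pi^\perp}|\D\chi_{U\cap(\xi+\Pi)}|\de\xi .
\]
Therefore, for a.e.\ $(\Pi,\xi)$, $\Ha^1$-a.e.\ point of $\partial U\cap(\xi+\Pi)$ has $J>0$, lies on $\gamma(\T)$, and lies on one of the $C^2$ pieces. By Meusnier's formula, the section of that hypersurface has curvature $|\II(e,e)|/J$ there. Two $H^2$ curves have the same tangent line and the same absolute curvature at $\Ha^1$-a.e.\ common point. Hence \eqref{eq:cover} yields
\[
\int_{\Pi^\perp}\mu(\Pi,\xi)\de\xi\ge\frac16\int_{\Pi^\perp}\int_{\partial U\cap(\xi+\Pi)}g(e)\frac{\II(e,e)^2}{J^2}\de\Ha^1\de\xi=\frac16\int_{\partial U\cap\{J>0\}}g(e)\frac{\II(e,e)^2}{J}.
\]
In view of \eqref{eq:mu}, it remains to check that, for fixed $\nu$ and for every even Borel function $F\ge0$,
\[
c_d\int\frac{F(e)}J\de\Pi=\frac12\int_{\Sp^{d-1}\cap\nu^\perp}F .
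\]
This is trivial for $d=2$. For $d\ge3$, invariance under the rotations that fix $\nu$ reduces it to the case $F=1$. The variable $J^2$ has density $\frac{d-2}2(1-x)^{(d-4)/2}$ on $(0,1)$, and both sides equal $\pi^{(d-1)/2}/\Gamma(\frac{d-1}2)$.
\end{proof}

For smooth sets and radial kernels the next expansion is classical, and in $\R^3$ it goes back to R.~Kirste and G.~Porod \cite{KP}. We prove it through a double boundary integral of Crofton type, compare \cite{KS}.

\begin{prop}[Pointwise limit]\label{prop:point}
For every Lipschitz set $U$, $\lim_{\eps\to0^+}\E_\eps(U)=\W(U)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:sets}, we only need to bound the upper limit when $U$ is of class $H^2$. We may also suppose that $G$ is radial. Indeed, $\E_\eps$ and $\W$ are linear in the kernel, and $G=2G_1-(2G_1-G)$, where $2G_1$ is radial and Proposition \ref{prop:sets} applies to $2G_1-G$.

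We use $2\lfloor N/2\rfloor\le N(N-1)$ in \eqref{eq:count}, which amounts to counting ordered pairs of points $x,y\in\partial U$ on a segment. We apply the Area Formula first to the projection of $x$ on $e^\perp$, and then to the map $y\mapsto e=\widehat{y-x}$. This gives
\begin{align*}
h^3\int_{\Sp^{d-1}}S_h(U,e)\de e&\le2\int_{\partial U}\int_{\partial U}(h-|y-x|)^+\frac{|\nu(x)\cdot(y-x)|\,|\nu(y)\cdot(y-x)|}{|y-x|^{d+1}}\de y\de x\\
&\le2\int_{\partial U}\int_{\partial U}(h-|y-x|)^+\frac{|\nu(x)\cdot(y-x)|^2}{|y-x|^{d+1}}\de y\de x,
\end{align*}
the second inequality following by symmetry.

We localise by a partition of unity in $x$. In a chart we write $x=(x',\varphi(x'))$ and $y=(x'+h\zeta,\varphi(x'+h\zeta))$, with $|\zeta|\le1$. Up to its sign, $h^{-2}\nu(x)\cdot(y-x)$ equals
\[
\frac1{\sqrt{1+|\nabla\varphi(x')|^2}}\int_0^1(1-t)\,\nabla^2\varphi(x'+th\zeta)\zeta\cdot\zeta\de t .
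\]
As a function of $x'$, this has $L^2$ norm at most $C|\zeta|^2$, and it converges in $L^2$ to $\pm\frac12\II_x(z,z)$, where $z:=(\zeta,\nabla\varphi(x')\cdot\zeta)$. Moreover, $|\zeta|\le|y-x|/h\to|z|$ a.e., and the area elements are bounded and converge in measure. Since $|\zeta|^{3-d}$ is integrable on the unit ball of $\R^{d-1}$, dominated convergence yields
\begin{align*}
\limsup_{h\to0^+}\int_{\Sp^{d-1}}S_h(U,e)\de e&\le\frac12\int_{\partial U}\int_{\nu(x)^\perp}(1-|z|)^+\frac{\II_x(z,z)^2}{|z|^{d+1}}\de z\de x\\
&=\frac1{12}\int_{\partial U}\int_{\Sp^{d-1}\cap\nu(x)^\perp}\II_x(e,e)^2\de e\de x .
\end{align*}
As $S_h(U,e)\le h^{-2}\Per(U)$, the integrals on the left are bounded uniformly in $h>0$. We take $h=\eps r$, integrate against $G(r)r^{d+1}\de r$, and conclude by Fatou's Lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\textit{(i)} By \eqref{eq:super} and \eqref{eq:length}, $\Per(U)\le C\E_\eps(U)$ for smooth planar sets contained in a disc of fixed radius. Formulas \eqref{eq:coarea} and \eqref{eq:planes} give the estimate for smooth functions in any dimension. The general case follows by strict approximation.

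\textit{(ii)} For $\delta,s\in(0,1)$, let $t_i:=(i+s)\delta$ and
\[
u^{\delta,s}:=\delta\sum_{|i|\le\delta^{-2}}\sign(t_i)\,\chi_{U_{t_i}(u)} .
\]
This function vanishes where $u$ does, and
\begin{equation}\label{eq:step}
|u^{\delta,s}-u|\le2\delta+(|u|-\delta^{-1})^+ .
\end{equation}
Let $u\in\XL$. Averaging in $s$, we find $s$ such that all the sets $U_{t_i}(u)$ are Lipschitz and $\delta\sum_i\W(U_{t_i}(u))\le\E_0(u)$. By \eqref{eq:coarea} and Proposition \ref{prop:point},
\[
\lim_{\eps\to0^+}\E_\eps(u^{\delta,s})=\lim_{\eps\to0^+}\delta\sum_i\E_\eps(U_{t_i}(u))\le\E_0(u).
\]
The $\Gamma$-upper limit is lower semicontinuous. By \eqref{eq:step}, it is thus at most $\E_0$ on $\XL$, and consequently at most $\overline\E_0$ on $X_1$.

\textit{(iii)} We pass to a subsequence that realises the lower limit and satisfies $\sum_\ell\|u_\ell-u\|_{L^1}<+\infty$. Then $U_t(u_\ell)\to U_t(u)$ in $L^1$ for a.e.\ $t$. Formula \eqref{eq:coarea}, Fatou's Lemma, and Proposition \ref{prop:sets} give $\E_0(u)\le\liminf_\ell\E_{\eps_\ell}(u_\ell)$. Applying this to the sequence in \textit{(ii)}, we get $\E_0(u)\le\overline\E_0(u)$. The reverse inequality is trivial.

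\textit{(iv)} Let $d=2$, $u_\ell\to u$ in $L^1$, and $\E_{\eps_\ell}(u_\ell)\to M<+\infty$. We have to show that $\overline\E_0(u)\le M$. We may suppose that $u_\ell$ is smooth and supported in the $\eps_\ell$-neighbourhood of $\Omega$.

Fix $\delta$. By \eqref{eq:coarea} and Sard's Theorem, there is $s_\ell$ such that all the $t_i$ are regular values of $u_\ell$ and $\delta\sum_i\E_{\eps_\ell}(U_{t_i}(u_\ell))\le\E_{\eps_\ell}(u_\ell)$. The corresponding level curves are pairwise disjoint. By \eqref{eq:super} and Proposition \ref{prop:plane}, along a subsequence
\[
u_\ell^{\delta,s_\ell}\to v_\delta:=\delta\sum_j\sigma_j|\Ind\gamma^j|\in X_1,
\]
where $\gamma$ is a limit system in $\overline\Omega$ with $\delta\W(\gamma)\le M$. By \eqref{eq:step}, $v_\delta\to u$ in $L^1$ as $\delta\to0^+$. Since $\overline\E_0$ is lower semicontinuous, it suffices to prove that $\overline\E_0(v_\delta)\le\delta\W(\gamma)$.

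We observe that $\W$ is continuous under $H^2$ convergence of immersions. Indeed, if $\theta$ is the angle of $\gamma'$ and $P$ is a primitive of $\sqrt g$, then $6\W(\gamma)=\int|(P\circ\theta)'|^2/|\gamma'|$, which is lower semicontinuous. The same holds with $\sup g-g$ in place of $g$, and the sum of the two functionals is continuous.

As $\Omega$ is Lipschitz, the flow of a smooth, inward pointing vector field maps $\overline\Omega$ into $\Omega$ for small positive times. Transporting $\gamma$ and $v_\delta$ by this flow, we reduce to the case $\gamma(\T)\subset\Omega$. Let $\gamma_k\to\gamma$ be the embeddings provided by Lemma \ref{lem:sep}, and set $w_k:=\delta\sum_j\sigma_j|\Ind\gamma_k^j|$. This function agrees with $v_\delta$ outside a vanishing neighbourhood of $\gamma(\T)$. It is locally constant off the disjoint $H^2$ Jordan curves $\gamma_k^j$, and it jumps by $\delta$ across each of them. Hence $w_k\in\XL$ for large $k$, $w_k\to v_\delta$ in $L^1$, and
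\[
\E_0(w_k)=\delta\W(\gamma_k)\to\delta\W(\gamma).\qedhere
\]
\end{proof}

\end{document}
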